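\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\pat}{23\text{-}1\text{-}4}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\slot}{{\diamond}}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Lmin}{Lmin}
\DeclareMathOperator{\Miss}{Miss}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\lmin}{lmin}
\DeclareMathOperator{\rmin}{rmin}
\DeclareMathOperator{\rmax}{rmax}
\DeclareMathOperator{\zero}{zero}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\wt}{wt}

\title{Proving the conjectures of Lin and Fu on permutations avoiding $\pat$; and estimating the powered Catalan numbers}
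\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beaton, Bouvel, Guerrini and Rinaldi conjectured that permutations avoiding the vincular pattern $\pat$, counted by right-to-left minima, give the triangle that refines the powered Catalan numbers. Beaton and Britt have recently proved this. Two finer equidistribution conjectures of Lin and Fu, both involving right-to-left maxima, remained open. We prove both in a stronger form: in the first, two of the four statistics become set-valued, and in the second, two statistics are added. We also show that the natural set-valued version of the second conjecture fails at size $9$.

Our second topic is the sequence of powered Catalan numbers itself. We express its ordinary generating function through Bessel functions and obtain an asymptotic equivalent of its terms.
\end{abstract}

\section{Introduction and preliminaries}

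\subsection{Context of this work}

Let $\II_n$ be the set of integer sequences $(e_1,\dots,e_n)$ with $0\le e_i<i$ that avoid $110$, meaning that there are no $i<j<k$ with $e_i=e_j>e_k$. These inversion sequences form the largest of the five families studied by Beaton, Bouvel, Guerrini and Rinaldi~\cite{BBGR}. That paper names the numbers $p_n=|\II_n|$ the \emph{powered Catalan numbers}, after the succession rule
\[
\Omega_{pCat}=\left\{\begin{array}{l}(1)\\ (k)\rightsquigarrow(1),(2)^2,\dots,(k)^k,(k+1),\end{array}\right.
\]
in which $k$ records the number of zeros. The enumeration of $\II_n$ goes back to Corteel et al.~\cite{CMSW}. Callan~\cite{Callan} had shown that the same numbers $1,2,6,23,105,549,\dots$ count permutations avoiding $1\text{-}23\text{-}4$, and also valley-marked Dyck paths.

A word $w$ with distinct letters \emph{contains} $\pat$ if $w_j<w_i<w_{i+1}<w_k$ for some $i+1<j<k$. We say that these four letters play the roles $1,2,3,4$, in increasing order of value. A word that does not contain $\pat$ is called \emph{good}, and $\PP_n$ is the set of good permutations of $[n]=\{1,\dots,n\}$.

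Baxter and Shattuck~\cite{BS} conjectured that $|\PP_n|=p_n$. This was refined in~\cite[Conjecture 23]{BBGR}, by asking that the number of right-to-left minima be distributed as the label in $\Omega_{pCat}$. Lin and Fu~\cite{LF} then proposed two further refinements, which we now recall.

\subsection{Statistics and conjectures}

We write LTR and RTL for left-to-right and right-to-left. Such minima and maxima are always strict. In a factor $ab$ with $a<b$, the letter $a$ is an \emph{ascent bottom} and $b$ is an \emph{ascent top}.

For $\pi\in\PP_n$, let $\Top(\pi)$ be the set of its ascent tops and $\Lmin(\pi)$ the set of values of its LTR minima. Their cardinalities are $\asc(\pi)$ and $\lmin(\pi)$. Let $\rmin(\pi)$ and $\rmax(\pi)$ count its RTL minima and maxima, and put $\last(\pi)=n-\pi_n$. For an inversion sequence $e$ of length $n$, let
\[
\Miss(e)=\{a\in[n]: a-1\text{ does not occur in }e\},\qquad \Max(e)=\{a\in[n]:e_a=a-1\},
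\]
with cardinalities $\rep(e)$ and $\max(e)$. Let $\zero(e)$ and $\rmin(e)$ count its zeros and its RTL minima, and put $\last(e)=e_n$. Finally, $\mathbf I_n(12\text{-}0)$ is the set of inversion sequences with no $j>i+1$ such that $e_j<e_i<e_{i+1}$. Conjectures 4.2 and 4.3 of~\cite{LF} read as follows.
\begin{description}
\item[(C1)] $(\rmin,\lmin,\rmax,\asc)$ on $\PP_n$ is distributed as $(\zero,\max,\rmin,\rep)$ on $\II_n$.
\item[(C2)] $(\last,\rmax)$ on $\PP_n$ is distributed as $(\last,\rmin)$ on $\mathbf I_n(12\text{-}0)$.
\end{description}
The closest earlier work is that of Beaton and Britt~\cite{BB}. Through a bijection with Callan's trees, they prove the conjectures of~\cite{BS} and~\cite{BBGR}, and also (C1) with its third coordinate removed. Their bijection controls in addition the first entry and the smallest ascent top. They leave open the statistic $\rmax$, which occurs in both (C1) and (C2).

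\subsection{Content of the paper}

\begin{thm}\label{thm:A}
For every $n\ge1$, the quadruple $(\Top,\Lmin,\rmin,\rmax)$ on $\PP_n$ is distributed as $(\Miss,\Max,\zero,\rmin)$ on $\II_n$. In particular, \textup{(C1)} holds.
\end{thm}

The first entry of $\pi$ is the largest element of $\Lmin(\pi)$. Hence Theorem~\ref{thm:A} also contains the five-statistic equidistribution between $\PP_n$ and $\II_n$ obtained in~\cite{BB}. Our proof does not use that result.

\begin{thm}\label{thm:B}
For every $n\ge1$, the quadruple $(\last,\lmin,\rmax,\asc)$ on $\PP_n$ is distributed as $(\last,\max,\rmin,\rep)$ on $\II_n$. In particular, \textup{(C2)} holds.
\end{thm}

To deduce (C2), we use the fact that $(\last,\zero,\rmin)$ has the same distribution on $\II_n$ and on $\mathbf I_n(12\text{-}0)$, proved in~\cite[Section 3.2]{LF}.

Our last theorem concerns the growth of $p_n$. Elizalde~\cite{Eli} bounded these numbers above and below by the coefficients of two exponential generating functions. We know of no earlier asymptotic equivalent.

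\begin{thm}\label{thm:C}
Let $\kappa=\kappa(n)>\ee$ be defined by $\kappa(\log\kappa-1)=n$. As $n\to\infty$,
\[
p_n\sim \ee^{-2}\sum_{k\ge1}\frac{k^{n+k-1}}{k!^2}\sim\frac{\kappa^{n-1}\,\ee^{\kappa-n-2}}{\sqrt{2\pi(n+\kappa)}}.
\]
\end{thm}

Section~\ref{sec:inv} encodes $\II_n$ by weighted walks. Section~\ref{sec:top} finds the same walks in $\PP_n$ by reading the values from $n$ downwards, which proves Theorem~\ref{thm:A}. Section~\ref{sec:last} finds them again by reading the values upwards. This proves Theorem~\ref{thm:B}, and we then show that two natural strengthenings are false. Theorem~\ref{thm:C} is proved in Section~\ref{sec:asy}. Our proofs of Theorems~\ref{thm:A} and~\ref{thm:B} use generating functions, and explicit bijections for them remain to be found.

\section{Powered Catalan inversion sequences}\label{sec:inv}

\subsection{A weighted succession rule}

Let $t,u,v,r$ be indeterminates. Put
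\[
\beta_0=0,\quad \beta_i=u+i-1\ \ (i\ge1),\qquad
\mu_{0,0}=u,\quad \mu_{i,i}=1\ \ (i\ge1),\quad \mu_{i,l}=u+l\ \ (0\le l<i).
\]
We consider \emph{walks} on the nonnegative integers. From height $i$, a walk takes one of the following steps:
\begin{itemize}
\item a \emph{rise} to $i+1$, of weight $1$;
\item a \emph{plain step} to $i$, of weight $t\beta_i$;
\item a \emph{marked step} to some $l\le i$, of weight $tv\mu_{i,l}$.
\end{itemize}
The weight of a walk is the product of the weights of its steps. The steps from $i$ to $l\le i$ have total weight $t\alpha_{i,l}$, where
\begin{equation}\label{eq:alpha}
\alpha_{0,0}=uv,\qquad \alpha_{i,i}=u+v+i-1\ \ (i\ge1),\qquad \alpha_{i,l}=v(u+l)\ \ (l<i).
\end{equation}
For $t=u=v=1$ this is $\Omega_{pCat}$, with label $k=i+1$.

Fix $n$. To record sets, we give the successive steps the \emph{indices} $n,n-1,\dots$, and in the step of index $a$ we replace $t,u$ by indeterminates $t_a,u_a$. For $0\le m\le n$, let $\tau_{m,i}$ be the total weight of the walks of $n-m$ steps from $0$ to $i$.

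\subsection{Enumerative results}

The growth used below is that of~\cite{CMSW,BBGR}. Its effect on $\last$ and $\rmin$ was used in~\cite{LF}, and its effect on $\max$ and $\rep$ in~\cite{BB}. Give $e\in\II_n$ the weight
\[
v^{\rmin(e)}r^{\zero(e)}\prod_{a\in[n]\setminus\Miss(e)}t_a\prod_{a\in\Max(e)}u_a .
\]

\begin{proposition}\label{prop:inv}
One can associate with each $e\in\II_n$ a walk of $n-1$ steps from $0$, so that the following holds.
\begin{itemize}
\item[i)] The sequences associated with a given walk, ending at $i$, have total weight $t_1u_1v\,r^{i+1}$ times the weight of that walk.
\item[ii)] The values of the RTL minima of $e$ are $0$ and the numbers $n-s$ such that the $s$th step is marked. In particular, $\last(e)=n-s$ if the first marked step is the $s$th, and $\last(e)=0$ if no step is marked.
\end{itemize}
\end{proposition}

\begin{proof}
Every $f\in\II_{s+1}$ is obtained from a unique $e\in\II_s$ by increasing the positive entries by one, converting some zeros into ones, and prepending a zero. The result avoids $110$ exactly when no two converted zeros precede an unconverted one. We take the height of a sequence to be its number of zeros minus one.

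Suppose that $e$ has $i+1$ zeros. Converting none of them is a rise. To leave exactly $l\le i$ zeros unconverted, and so reach height $l$, we must convert one of the first $l+1$ zeros and all the zeros after the $(l+1)$th. Call such a step marked if the last zero is converted, and plain otherwise. Give a factor $u$ to the choices that convert the first zero. The plain choices then have total weight $\beta_i$, and the marked ones have total weight $\mu_{i,l}$.

The value $1$ occurs in $f$ exactly when the step is not a rise, and $f_2=1$ exactly when the first zero is converted. If the step has index $a=n+1-s$, then $a-2$ steps follow it. They turn the value $1$ into $a-1$ and position $2$ into position $a$. This accounts for $t_a$ and $u_a$ when $a\ge2$. The factor $t_1u_1$ is always present.

The RTL minima of $e$ are its last zero and some later entries, and they remain RTL minima in $f$. A new one appears exactly when the last zero is converted. In that case $f$ has an RTL minimum equal to $1$, whose final value is $n-s$. This accounts for the powers of $v$ and proves ii).
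\end{proof}

\section{Permutations avoiding $\pat$}\label{sec:top}

\subsection{Combinatorial characterization}

We cut words at their smallest letter. This factorization also underlies~\cite{BB}.

\begin{lemma}\label{lem:min}
Let $q$ be the smallest letter of a word $\lambda q\rho$. This word is good if and only if $\lambda$ and $\rho$ are good and every ascent top of $\lambda$ exceeds every letter of $\rho$.
\end{lemma}

\begin{proof}
If $ab$ is an ascent of $\lambda$ and a letter $d$ of $\rho$ exceeds $b$, then $a,b,q,d$ is an occurrence. Conversely, assume the condition on ascent tops. The adjacent pair of an occurrence cannot contain $q$. If this pair lies in $\rho$, so does the occurrence. If it lies in $\lambda$, then so does the letter in role $4$, and hence the whole occurrence.
\end{proof}

In a word, we define the following two weights of a letter $a$, where $[\,\cdot\,]$ is $1$ or $0$ according as the condition holds or not:
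\[
\omega_a=v^{[a\text{ is an RTL maximum}]}\,r^{[a\text{ is an RTL minimum}]},\qquad
\wt_a=t_a^{[a\text{ is not an ascent top}]}\,u_a^{[a\text{ is an LTR minimum}]}\,\omega_a .
\]

\subsection{Frames and their fillings}

The slots in the next definition are borrowed from the insertion encoding~\cite{ALR}.

\begin{definition}
A \emph{frame} is a word, possibly empty, made of distinct integers (its \emph{letters}) and of \emph{slots} $\slot$, with no two slots adjacent. It is \emph{proper} if it does not start with a slot.

Fix $i$ \emph{high letters}, larger than the letters of a frame $c$. A \emph{filling} of $c$ of size $i$ replaces every slot by a nonempty increasing word, using each high letter exactly once. We let $g_{c,i}$ be the sum of $\prod_{a\text{ high}}\omega_a$ over the good fillings of size $i$, and we put $G_c=\sum_i g_{c,i}x^i$.
\end{definition}

In a filling of a proper frame, all high letters are ascent tops. A letter $a$ of $c$ has the same weights in all fillings of $c$, and we write them $\omega_a(c)$ and $\wt_a(c)$. A bar denotes the specialization $r=1$. We set
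\[
X=\frac{x}{1-x},\qquad \delta=(1+vX)\,x\frac{d}{dx},\qquad \Delta f=x\,\delta f+vXf .
\]
Note that $\delta$ is a derivation.

\begin{lemma}\label{lem:rec}
We have $G_\emptyset=1$ and $G_\slot=vrx/(1-rx)$. Moreover:
\begin{itemize}
\item[i)] If $R$ is nonempty and proper, then $G_{\slot R}=\Delta G_R$.
\item[ii)] If in addition $y$ exceeds the letters of $R$, then $G_{yR}=G_R$ and $G_{y\slot R}=vX\,G_R$.
\item[iii)] If $c=LqR$ is proper and $q$ is its smallest letter, then $G_c=\varepsilon\,\bar G_LG_R$, with $\varepsilon\in\{0,1\}$. We have $\varepsilon=0$ exactly when $L$ has a factor $ab$ made of letters $a<b$ such that $R$ contains a slot or a letter larger than $b$.
\end{itemize}
\end{lemma}

\begin{proof}
The first two values are immediate.

i) A filling has the form $b_1\cdots b_k\,\rho$, where $b_1<\dots<b_k$ and $\rho$ starts with a letter smaller than $b_1$. It is good exactly when $\rho$ is good and $b_2,\dots,b_k$ exceed all letters of $\rho$. Suppose that $\rho$ has $i$ high letters. If $b_1$ also exceeds all letters of $\rho$, the prefix contributes $vX$. Otherwise there are $i$ choices for the relative value of $b_1$, and the prefix contributes $ix(1+vX)$. Indeed, it then contains an RTL maximum exactly when $k\ge2$.

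ii) A first letter that is followed by a smaller one belongs to no occurrence, so $G_{yR}=G_R$. In a filling of $y\slot R$, each letter of the first slot is the top of an ascent whose bottom exceeds the first letter of $R$. The filling is therefore good exactly when its part in $R$ is good and these letters exceed all the others.

iii) Apply Lemma~\ref{lem:min}. The ascent tops of $L$ that are not high produce the factor $\varepsilon$. All high letters placed in $L$ are ascent tops, so they must exceed those placed in $R$. Those that are RTL maxima of the filling of $L$ remain so in the whole word, and none is an RTL minimum.
\end{proof}

\subsection{Inserting a letter into a slot}

Let $c$ be a frame, and let $y$ exceed its letters. An \emph{extension} of $c$ is a frame $c^+$ obtained by replacing one slot with $\slot y$ or with $\slot y\slot$. Put
\[
H_c=\sum_{c^+}\omega_y(c^+)\,G_{c^+},\qquad \sigma_c=[c\text{ contains a slot}].
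\]
The key fact is that $H_c$ is obtained from $G_c$ by an operator that depends on $c$ only through $\sigma_c$.

\begin{lemma}\label{lem:key}
For every frame $c$, we have $H_c=\delta G_c+(v-1)\sigma_cG_c$.
\end{lemma}

\begin{proof}
We first record a commutation relation:
\begin{equation}\label{eq:comm}
\delta\Delta f=\Delta\bigl(\delta f+(1+vX)f\bigr).
\end{equation}
To check it, use $\delta x=x(1+vX)$, $\delta X=X(1+X)(1+vX)$ and $x(1+X)=X$. Both $\delta\Delta f-\Delta\delta f$ and $\Delta((1+vX)f)$ are then equal to $(1+vX)\bigl(x\,\delta f+vX(1+X)f\bigr)$.

We argue by induction on the length of $c$. The empty frame is trivial, and three cases remain.

\emph{Case 1: $c=\slot$.} Write $g=G_\slot$. By Lemma~\ref{lem:rec},
\[
H_c=vr\,G_{\slot y}+r\,G_{\slot y\slot}=v^2rX+r\Delta g=rx\,\delta g+vrX(v+g).
\]
We have $(1-rx)\delta g=(1+vX)g$ and $rX(v+g)=(1+X)g$. Hence
\[
H_c=\delta g-(1+vX)g+v(1+X)g=\delta g+(v-1)g .
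\]

\emph{Case 2: $c=\slot R$ with $R$ nonempty.} The extensions are $\slot yR$, $\slot y\slot R$ and the frames $\slot R^+$. In the first, $y$ has weight $v^{1-\sigma_R}$, and in the second it has weight $1$. Lemma~\ref{lem:rec} and the induction hypothesis give
\[
H_c=\Delta\bigl(v^{1-\sigma_R}G_R+vXG_R+H_R\bigr)=\Delta\bigl(\delta G_R+(v+vX)G_R\bigr).
\]
By~\eqref{eq:comm}, this equals $\delta\Delta G_R+(v-1)\Delta G_R$, as required.

\emph{Case 3: $c=LqR$ is proper, with smallest letter $q$.} The extensions are the frames $LqR^+$ and $L^+qR$. All of them have the same $\varepsilon$ as $c$. Indeed, $R^+$ exists only if $R$ has a slot, and $y$ forms no ascent with a letter of $L^+$. The extensions of the first kind contribute $\varepsilon\bar G_LH_R$. Those of the second kind contribute $\varepsilon KG_R$, where
\[
K=\sum_{L^+}\omega_y(L^+qR)\,\bar G_{L^+}.
\]
If $\sigma_R=0$, then $K=\bar H_L$. If $\sigma_R=1$, every weight $\omega_y$ in $K$ equals $1$. Then $K$ differs from $\bar H_L$ in one term only, namely the one in which the last slot of $L$, if there is one, becomes $\slot y$.

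For that extension we claim that $\bar G_{L^+}=\bar G_L$. Inserting $y$ just after the last high letter neither creates nor destroys an ascent, and it preserves the high RTL maxima. The letter $y$ could only play the role $4$, in which case the high letter before it could play that role as well. This proves the claim.

By induction, in both cases $K=\delta\bar G_L+(v-1)\sigma_L(1-\sigma_R)\bar G_L$. Since $\delta$ is a derivation and $\sigma_c=\sigma_R+\sigma_L(1-\sigma_R)$, the two contributions add up to $\delta G_c+(v-1)\sigma_cG_c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

For $\pi\in\PP_n$ and $0\le m\le n$, we define a proper frame $c_m(\pi)$ on $[m]$. Delete the longest prefix made of letters larger than $m$, and replace every other maximal factor of such letters by a slot. For $a\le m$, the weight $\wt_a$ is the same in $\pi$ and in $c_m(\pi)$.

\begin{proposition}\label{prop:peel}
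For $1\le m\le n$ and every proper frame $c$ with letter set $[m]$,
\begin{equation}\label{eq:peel}
\sum_{\substack{\pi\in\PP_n\\ c_m(\pi)=c}}\ \prod_{a>m}\wt_a(\pi)=\sum_{i\ge0}\tau_{m,i}\,g_{c,i}.
\end{equation}
\end{proposition}

\begin{proof}
We use downward induction on $m$. For $m=n$, both sides are $1$ if $c$ is a good permutation without slots, and $0$ otherwise.

Let $m<n$ and $y=m+1$. By induction, the left side of~\eqref{eq:peel} is
\[
\sum_i\tau_{m+1,i}\sum_{c'}\wt_y(c')\,g_{c',i},
\]
where $c'$ runs over the proper frames on $[m+1]$ that reduce to $c$. These frames are of three kinds.
\begin{itemize}
\item[a)] A slot of $c$ is replaced by $y$ or by $y\slot$. Here $\wt_y=\omega_y$. The fillings of size $i$ of these frames are exactly the fillings of size $i+1$ of $c$, with $y$ as smallest high letter. Their contribution to the inner sum is $g_{c,i+1}$.
\item[b)] The frame $c'$ is an extension of $c$. Here $\wt_y=t_y\omega_y$.
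\item[c)] The frame $c'$ is $yc$ or $y\slot c$. Here $\wt_y$ is $t_yu_yv^{1-\sigma_c}$ or $t_yu_y$, respectively.
\end{itemize}
Write $u=u_y$. By Lemmas~\ref{lem:rec} and~\ref{lem:key}, kinds b) and c) together contribute
\[
t_y\,[x^i]\Bigl(\delta G_c+(v-1)\sigma_cG_c+u\,(v^{1-\sigma_c}+vX)\,G_c\Bigr).
\]
If $\sigma_c=1$, then $g_{c,0}=0$, and the coefficient is $(u+v+i-1)g_{c,i}+v\sum_{l<i}(u+l)g_{c,l}$. If $\sigma_c=0$, then $G_c=g_{c,0}$, and the coefficient is $uv\,g_{c,0}$. By~\eqref{eq:alpha}, it equals $\sum_{l\le i}\alpha_{i,l}g_{c,l}$ in both cases. The left side of~\eqref{eq:peel} is therefore
\[
\sum_i\tau_{m+1,i}\Bigl(g_{c,i+1}+t_y\sum_{l\le i}\alpha_{i,l}\,g_{c,l}\Bigr)=\sum_l\tau_{m,l}\,g_{c,l}.\qedhere
\]
\end{proof}

Now take $m=1$. The two proper frames are $1$ and $1\slot$, with $G_1=1$ and $G_{1\slot}=\sum_{i\ge1}vr^ix^i$. The letter $1$ has weight $t_1u_1vr$ in the first and $t_1u_1r$ in the second. Hence
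\begin{equation}\label{eq:total}
\sum_{\pi\in\PP_n}\prod_{a=1}^n\wt_a(\pi)=t_1u_1v\sum_{i\ge0}\tau_{1,i}\,r^{i+1}.
\end{equation}
By Proposition~\ref{prop:inv}, this is also the total weight of $\II_n$, which proves Theorem~\ref{thm:A}.\qed

\medskip
Since $\alpha_{i,0}=uv$ for all $i$, the right side of~\eqref{eq:total} equals $\tau_{0,0}$ when $r=1$. So for $r=1$, Equation~\eqref{eq:peel} also holds with $m=0$.

\section{The last entry}\label{sec:last}

In this section $r=1$, and $t_a=t$ and $u_a=u$ for all $a$. A permutation $\pi\in\PP_n$ then has weight $t^{n-\asc(\pi)}u^{\lmin(\pi)}v^{\rmax(\pi)}$. The quantity $\tau_{m,i}$ depends only on $d=n-m$ and $i$, and we write it $\theta_{d,i}$.

For $j\ge0$ and $d\ge1$, let $\BB_{j,d}$ be the set of permutations in $\PP_{j+d}$ in which $1,\dots,j$ are all ascent bottoms. Let $\phi_{j,d}$ be its total weight. We shall classify these permutations according to the behaviour of the letter $j+1$. The hardest case is when it is the last letter and an ascent top, and we prepare for this case first.

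\subsection{Rising frames}

Call a proper frame \emph{rising} if any two adjacent letters in it form an ascent. We use three families of rising frames:
\begin{itemize}
\item $\mathcal F$ consists of those that are empty or end with a slot;
\item $\mathcal E\subset\mathcal F$ consists of those in $\mathcal F$ with no two adjacent letters;
\item $\mathcal T$ consists of those that end with a letter.
\end{itemize}
Let $|c|_\slot$ be the number of slots of $c$, and let $\lmin(c)$ be computed on its letters. Summing over frames with letter set $[j]$, put
\[
f_j=\sum_{c\in\mathcal F}t^{|c|_\slot}u^{\lmin(c)}G_c,\qquad
h_j=\sum_{c\in\mathcal T}t^{|c|_\slot}u^{\lmin(c)}G_{c\,(j+1)} .
\]

\begin{lemma}\label{lem:ode}
For every $j\ge0$, we have $h_j=\sum_{l<j}(u+l)f_l$.
\end{lemma}

\begin{proof}
Let $F_u=\sum_jf_jz^j/j!$ and $T_u=\sum_jh_jz^j/j!$. Define $E_u$ like $F_u$, with $\mathcal E$ in place of $\mathcal F$. We omit the subscript when $u=1$, and a prime denotes $d/dz$. Since $h_0=0$, the claim is equivalent to
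\begin{equation}\label{eq:goal}
T_u'-zF_u'=T_u+uF_u .
\end{equation}

Cut a nonempty frame of one of the three families as $c=LqR$, at its smallest letter. Then $\lmin(c)=\lmin(L)+1$, and $L$ is empty or ends with a slot. To the right of $q$ there is a slot or, in the case of $\mathcal T$, the appended largest letter. So in Lemma~\ref{lem:rec} iii) we have $\varepsilon=1$ exactly when $L\in\mathcal E$. The possibilities for $R$ are as follows.
\begin{itemize}
\item For $\mathcal E$, it is a slot followed by a frame of $\mathcal E$.
\item For $\mathcal F$, it is a slot followed by a frame of $\mathcal F$, or a nonempty frame of $\mathcal F$.
\item For $\mathcal T$, it is a slot followed by a frame of $\mathcal T$, or a frame of $\mathcal T$, or empty.
\end{itemize}
Put $D=t\Delta$, and note that $G_\slot=\Delta1$ because $r=1$. Lemma~\ref{lem:rec} gives
\begin{equation}\label{eq:sys}
E_u'=uE_u\,DE,\qquad F_u'=uE_u\,(DF+F-1),\qquad T_u'=uE_u\,(DT+T+1).
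\end{equation}
At $z=0$ we have $E_u=F_u=1$ and $T_u=0$.

We first treat $u=1$. Let $Q=DE$ and $P=F+T$, so that $E'=EQ$ and $P'=E(D+1)P$. The operator $D$ commutes with $d/dz$ and satisfies $D(fg)=f\,Dg+g\,\partial f$, where $\partial=tx\delta$. In particular,
\[
Q'=D(EQ)=Q^2+E\,\partial Q .
\]
Consider the linear operator
\[
\mathcal LY=Y'-QY-E(D+1)Y .
\]
A power series in $z$ annihilated by $\mathcal L$ is determined by its constant term. Differentiating~\eqref{eq:sys} gives $\mathcal L(F')=\mathcal L(T')=0$. We also have $\mathcal LP=-QP$, and
\[
\mathcal L(QP)=Q\,\mathcal LP+P\,(Q'-E\,\partial Q)=0 .
\]
The series $F'$ and $QP$ both have constant term $D1$, so $F'=QP$. It follows that
\[
\mathcal L(T'-zF'-P)=-F'+QP=0 .
\]
The series $T'-zF'-P$ vanishes at $z=0$. Hence $T'-zF'=P$.

For general $u$, let $V=E_u/E$. By~\eqref{eq:sys} we have $V'=(u-1)QV$, $F_u'=uVF'$ and $T_u'=uVT'$. Thus $T_u'-zF_u'=uVP$. Using $QP=F'$ once more,
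\[
(uVP)'=uV\bigl((u-1)F'+F'+T'\bigr)=(T_u+uF_u)' .
\]
Both $uVP$ and $T_u+uF_u$ have constant term $u$, and~\eqref{eq:goal} follows.
\end{proof}

\subsection{Removing the first letter that is not an ascent bottom}

\begin{lemma}\label{lem:up}
Let $j\ge0$, $d\ge2$ and $y=j+1$.
\begin{itemize}
\item[i)] Consider the permutations in $\BB_{j,d}$ in which $y$ is neither an ascent bottom nor the last letter. Deleting $y$ and standardizing maps them to $\BB_{j,d-1}$. The fibre over a permutation has $t\beta_j$ times its weight. The RTL maxima are preserved, their values being lowered by one.
\item[ii)] The permutations in $\BB_{j,d}$ ending with $y$ have total weight $tv\sum_{l\le j}\mu_{j,l}\,\phi_{l,d-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
i) In such a permutation, $y$ is followed by a letter $b\le j$, and the last letter $\ell$ exceeds $y$. Let $a$ be the letter before $y$, if there is one. We cannot have $b<a<y$, since $a,y,b,\ell$ would be an occurrence. So $a$ is absent, or $a>y$, or $a<b$. Conversely, insert $y$ before any $b\le j$ in a permutation of $\BB_{j,d-1}$, after raising the letters larger than $j$. The same conditions on $a$, $b$ and $\ell$ then hold.

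Under these conditions, $1,\dots,j$ are ascent bottoms in both words. Moreover, one word is good exactly when the other is, for the following reasons.
\begin{itemize}
\item An occurrence in the shorter word survives the insertion unless its adjacent pair is $ab$. In that case we use the pair $ay$, the same letter in role $1$, and $\ell$ in role $4$.
\item An occurrence in the longer word survives the deletion unless it uses $y$, which cannot play the role $2$. If $y$ plays the role $1$ or $3$, replace it by $b$. If it plays the role $4$, replace it by $\ell$.
\end{itemize}
The insertion preserves the number of ascents and the RTL maxima. It creates an LTR minimum for exactly one of the $j$ choices of $b$, namely the leftmost. This gives the factor $t\beta_j$.

ii) Suppose first that $y$ is preceded by a larger letter. Then $y$ could only play the role $4$, and that letter could replace it. So deleting $y$ is a bijection onto $\BB_{j,d-1}$. The letter $y$ contributes $tv$, with a further factor $u$ if $j=0$. This gives the term $l=j$.

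Suppose now that $y$ is preceded by a smaller letter. The permutations concerned are those for which $c_{j+1}(\pi)=c\,y$ with $c\in\mathcal T$. In such a frame, exactly $|c|_\slot+1$ letters are not ascent tops, and $y$ is the only letter that is an RTL maximum. By~\eqref{eq:peel}, their total weight is
\[
tv\sum_i\theta_{d-1,i}\,[x^i]h_j .
\]
Similarly, a permutation of $\PP_{l+d-1}$ lies in $\BB_{l,d-1}$ exactly when $c_l(\pi)\in\mathcal F$. In a frame $c\in\mathcal F$, exactly $|c|_\slot$ letters are not ascent tops, and no letter is an RTL maximum. So~\eqref{eq:peel} gives, for every $l\ge0$,
\[
\phi_{l,d-1}=\sum_i\theta_{d-1,i}\,[x^i]f_l .
\]
Lemma~\ref{lem:ode} now yields the terms $l<j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

For $1\le s\le d$, let $\phi^{(s)}_{j,d}$ be the total weight of the permutations in $\BB_{j,d}$ that end with $j+s$. The set $\BB_{j,1}$ contains only the identity, so $\phi^{(1)}_{j,1}=tuv$. For $d\ge2$, Lemma~\ref{lem:up} gives
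\[
\phi^{(1)}_{j,d}=tv\sum_{l\le j}\mu_{j,l}\,\phi_{l,d-1},\qquad
\phi^{(s)}_{j,d}=\phi^{(s-1)}_{j+1,d-1}+t\beta_j\,\phi^{(s-1)}_{j,d-1}\quad(s\ge2).
\]
In the second equation, the first term counts the permutations in which $j+1$ is an ascent bottom.

These equations also describe a walk decomposed at its first step. By induction on $d$, the quantity $\phi^{(s)}_{j,d}$ is $tuv$ times the total weight of the walks of $d-1$ steps from $j$ whose first marked step is the $s$th. Here $s=d$ stands for walks with no marked step.

Take $j=0$ and $d=n$. By Proposition~\ref{prop:inv}, the permutations in $\PP_n$ with $\pi_n=s$ have the same total weight as the sequences in $\II_n$ with $e_n=n-s$. This proves Theorem~\ref{thm:B}.\qed

\subsection{Two strengthenings that fail}

Theorems~\ref{thm:A} and~\ref{thm:B} cannot be merged. Indeed, $\rmin(\pi)=1$ forces $\last(\pi)=n-1$, whereas $(0,1,1)\in\II_3$ has one zero and last entry $1$.

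Next, both $\last(\pi)$ and $\rmax(\pi)$ can be read from the set of values $n-a$, where $a$ runs over the RTL maxima of $\pi$. It is natural to ask whether this set is distributed as the set of values of the RTL minima on $\II_n$. It is not.

\begin{proposition}
Exactly $3174$ permutations in $\PP_9$ have RTL maxima $9,7,6$, whereas exactly $3173$ sequences in $\II_9$ have RTL minima $0,2,3$.
\end{proposition}

\begin{proof}
Set all weights to $1$. The walks of five unmarked steps from $0$ to $j=1,\dots,5$ have total weights $n_j=1,15,25,10,1$. By Proposition~\ref{prop:inv}, the number of sequences is $\sum_jn_jM_j$, where $M_j$ is the total weight of the walks from $j$ made of two marked steps and then an unmarked one. Applying the matrix $(\mu_{j,l})$ twice to the vector $(l+1)_{l\ge0}$ gives $M_j=4,15,49,138,339$. The sum is $3173$.

By Lemma~\ref{lem:up} i), the number of permutations is $\sum_jn_jN_j$, where $N_j$ counts the good words
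\[
w_0\,(j+3)\,w_1\,(j+4)\,w_2\,(j+2)\,w_3\,(j+1)
\]
in which the $w_i$ are increasing words, possibly empty, that partition $[j]$. Such a word is good exactly when $w_0w_1$ is increasing and every non-final letter of each $w_i$ is smaller than all later letters.

Let $w_0w_1$ have length $a$, and put $m=j-a$. There are $1+\binom{m+1}2$ choices for the relative order of $w_2$ and $w_3$. The number of ways to add $w_0$ and $w_1$ is $1$ if $a=0$, it is $2(m+1)$ if $a=1$, and it is $a(m+1)+\binom{m+2}2$ if $a\ge2$. The last binomial coefficient comes from the case where $w_1$ has one letter. Summing over $a$ gives $N_j=4,15,49,138,340$, and the total is $3174$.
\end{proof}

\section{Powered Catalan numbers}\label{sec:asy}

Our method here is modelled on the analysis of the Bessel numbers by Flajolet and Schott~\cite{FS}. We start from Callan's result~\cite[Section 7]{Callan} that $p_n$ is the total weight of the Dyck paths of semi-length $n$ when a valley at height $k$ has weight $k+1$.

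\subsection{The ordinary generating function}

For integers $h\ge-1$, define
\[
S_h(z)=\sum_{m\ge0}\frac{z^m}{m!\,(z-h-1)(z-h-2)\cdots(z-h-m)},\qquad B(z)=\frac{S_0(z)}{zS_{-1}(z)-S_0(z)} .
\]
Each $S_h$ is meromorphic on $\mathbb C$, with at most simple poles, located at integers larger than $h$. In terms of Bessel functions, $S_h(z)=\Gamma(h+1-z)\,z^{(z-h)/2}J_{h-z}(2\sqrt z)$. Let $\mathcal Z$ be the set of complex numbers at distance at least $1/4$ from every integer.

\begin{proposition}\label{prop:gf}
As $z\to\infty$ in $\mathcal Z$, we have $S_h(z)\to\ee$ for each $h$. Moreover, for every $N$,
\[
B(z)=\sum_{n=1}^Np_nz^{-n}+O(z^{-N-1}).
\]
\end{proposition}

\begin{proof}
The $m$th term of $S_h$ tends to $1/m!$. If $m\le|z|/3$ and $|z|\ge6|h|$, its modulus is at most $2^m/m!$. Suppose that $m>|z|/3$. The $k$th nearest integer to $z$ is at distance at least $k/4$, so the product of the $m$ linear factors has modulus at least $m!/4^m\ge(m/4\ee)^m$. The term is then at most $(12\ee)^m/m!$ in modulus. Dominated convergence gives $S_h\to\ee$.

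Let $A_h$ be the formal series in $1/z$ that counts nonempty Dyck paths when a valley at height $k$ has weight $h+k+1$. Thus $A_0=\sum_{n\ge1}p_nz^{-n}$. Cutting a path at its returns to the axis gives
\begin{equation}\label{eq:cf}
A_h=\frac{1+A_{h+1}}{z-(h+1)(1+A_{h+1})} .
\end{equation}
On the other hand, a termwise subtraction shows that, for $h\ge0$,
\[
S_h-S_{h-1}=\frac{z\,S_{h+1}}{(z-h)(z-h-1)} .
\]
So the functions $U_h=(z-h)S_{h-1}/S_h$ satisfy $U_h=z-h-z/U_{h+1}$. Equivalently, the functions $B_h=1/(U_h-1)$ satisfy~\eqref{eq:cf}. We have $B_0=B$, and $B_h=O(1/z)$ in $\mathcal Z$ for each $h$. By~\eqref{eq:cf}, if $B_{h+1}$ agrees with $A_{h+1}$ up to $O(z^{-N})$, then $B_h$ agrees with $A_h$ up to $O(z^{-N-1})$. Induction on $N$ concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

We first locate the poles of $B$. At an integer $k\ge1$, the residues of $S_0$ and $S_{-1}$ are respectively
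\[
\rho_k=\frac{k^{k+1}}{k!^2}\sum_{l\ge0}\frac{(-k)^l}{l!\,(k+1)\cdots(k+l)},\qquad
\tilde\rho_k=\frac{k^{k+1}}{k!\,(k+1)!}\sum_{l\ge0}\frac{(-k)^l}{l!\,(k+2)\cdots(k+l+1)} .
\]
Both sums tend to $\ee^{-1}$. Hence $\rho_k\sim\ee^{-1}k^{k+1}/k!^2$ and $\tilde\rho_k\sim\rho_k/k$. These residues decay faster than any power of $k$.

Write $z=k+\zeta$ with $|\zeta|\le1/4$. The functions $S_0-\rho_k/\zeta$ and $S_{-1}-\tilde\rho_k/\zeta$ are holomorphic on this disc. By Proposition~\ref{prop:gf} and the maximum principle, both are $\ee+o(1)$ uniformly as $k\to\infty$. Therefore
\[
B(k+\zeta)=\frac{\rho_k+\zeta\,(\ee+o(1))}{(k\tilde\rho_k-\rho_k)+k\zeta\,(\ee+o(1))},
\]
where the two terms $o(1)$ are holomorphic in $\zeta$.

By Rouch\'e's theorem, for large $k$ the denominator has a single zero $\zeta_k$ in the disc, and this zero satisfies $\zeta_k=O(\rho_k/k)$. At $\zeta_k$ the numerator is $\rho_k(1+O(1/k))$. By Cauchy's estimate, the derivative of the denominator there is $k(\ee+o(1))$. So $B$ has a simple pole at $k+\zeta_k$, with residue
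\[
w_k\sim\frac{\rho_k}{\ee k}\sim\ee^{-2}\,\frac{k^k}{k!^2}.
\]
Far from the origin, $B$ has no pole in $\mathcal Z$. By the maximum principle applied to $S_0$ and $S_{-1}$, it has none in the discs around distant negative integers either. Thus $B$ has only finitely many other poles.

Integrate $B(z)z^{n-1}/(2\pi i)$ over the circle $|z|=K+1/2$, and let the integer $K$ tend to infinity. By Proposition~\ref{prop:gf}, the limit is $p_n$. The residue theorem then gives constants $k_0$ and $C$ such that
\[
p_n=\sum_{k\ge k_0}w_k\,(k+\zeta_k)^{n-1}+O(C^n).
\]
For $k\ge\sqrt n$ we have $n|\zeta_k|\le k^2|\zeta_k|\to0$. So the $k$th term is $(1+o(1))\,\ee^{-2}k^{n+k-1}/k!^2$, uniformly in this range. The terms with $k<\sqrt n$ contribute $O((\sqrt n+1)^n)$, both to this sum and to the sum in Theorem~\ref{thm:C}. This is negligible compared with the single term $k=\lceil n^{2/3}\rceil$. The first equivalent follows.

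For the second, Stirling's formula gives
\[
\frac{k^{n+k-1}}{k!^2}\sim\frac{\ee^{\psi(k)}}{2\pi k^2},\qquad\text{where }\psi(y)=(n-y)\log y+2y .
\]
The function $\psi$ is concave, and its maximum is attained at $\kappa\sim n/\log n$. We have
\[
\psi(\kappa)=n\log\kappa+\kappa-n,\qquad \psi''(\kappa)=-\frac1{\eta^2},\qquad\text{where }\eta=\frac{\kappa}{\sqrt{n+\kappa}}\to\infty .
\]
In the window $|k-\kappa|\le\eta n^{1/10}$ we have $\psi'''=O(n/\kappa^3)$, and so
\[
\psi(k)=\psi(\kappa)-\frac{(k-\kappa)^2}{2\eta^2}+O(n^{-1/5}).
\]
Outside the window, concavity gives $\psi(k)\le\psi(\kappa)-n^{1/10}|k-\kappa|/(3\eta)$ for large $n$, so these terms are negligible. Consequently
\[
\sum_{k\ge1}\frac{k^{n+k-1}}{k!^2}\sim\frac{\ee^{\psi(\kappa)}}{2\pi\kappa^2}\,\eta\sqrt{2\pi}=\frac{\kappa^{n-1}\ee^{\kappa-n}}{\sqrt{2\pi(n+\kappa)}},
\]
which completes the proof.\qed

\end{document}
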